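\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\cd}{\bC^d}
\newcommand{\Zi}{\bZ[i]}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{tm}{Theorem}[section]
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newtheorem{cor}[tm]{Corollary}

\begin{document}

\begin{abstract}
We use determinants of theta functions to construct entire functions of small growth that vanish on a lattice in $\bC^d$. It follows that, for every $d\geq 2$, an open and dense set of complex lattices $A(\bZ+i\bZ)^d$ can be dilated to a density $>1$ without being sampling for the Bargmann-Fock space. For $d=2$ this set has full measure. We also prove a converse, which decides the sampling property on explicit open sets of complex lattices in every dimension.
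\end{abstract}

\title[Generic Failure of Sampling on Complex Lattices]{Determinants of Theta Functions and the Generic Failure of Sampling on Complex Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We investigate how often a lattice of density greater than one fails to be a sampling set for entire functions of several variables.

The Bargmann-Fock space $\cF^2_d$ is the Hilbert space of entire functions on $\cd$ with
$$
\|F\|^2=\int_{\cd}|F(z)|^2e^{-\pi|z|^2}\,dz<\infty .
$$
By a lattice we mean a discrete subgroup $\Lambda\subseteq\cd$ of rank $2d$. We write $\vol(\Lambda)$ for its covolume and $D(\Lambda)=1/\vol(\Lambda)$ for its density. The lattice is \emph{sampling} if
$$
\sum_{\lambda\in\Lambda}|F(\lambda)|^2e^{-\pi|\lambda|^2}\asymp\|F\|^2,\qquad F\in\cF^2_d .
$$
Under the Bargmann transform this becomes the frame property, in $L^2(\bR^d)$, of the Gaussian Gabor family
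$$
\cG(\Lambda)=\{e^{2\pi i\eta\cdot x}e^{-\pi|x-\xi|^2}:\ \xi+i\eta\in\Lambda\}.
$$

For $d=1$ a lattice is sampling if and only if $D(\Lambda)>1$ \cite{Ly,Se,SW}. For $d\geq2$ this condition is only necessary. The gap is measured by the \emph{critical density}
$$
D^*(\Lambda)=\sup\{D(t\Lambda):\ t>0,\ t\Lambda\text{ is not sampling}\}\geq1 .
$$
Luef and Wang \cite{LW} proved that $D^*(\Lambda)\leq d^d/d!$ for almost every lattice. Their genericity condition excludes the \emph{complex lattices} $A\Zi^d$, $A\in\mathrm{GL}(d,\bC)$, which were studied in \cite{G11}. Lattices with $D^*>1$ can be found in the work of Pfander and Rashkov \cite{PR}. Within the class of complex lattices, Gr\"ochenig and Lyubarskii \cite[Thm.~4.1]{GL} showed that
\begin{equation}\label{eq:GL}
\begin{pmatrix}1&1/q\\0&\gamma\end{pmatrix}\Zi^2,\qquad q\in\Zi,\quad |q|\geq2,\quad \gamma^2=1-|q|^{-2},
\end{equation}
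is not sampling, although its density is $\gamma^{-2}>1$. Their proof uses a sublattice with an orthogonal basis and a product of Weierstrass $\sigma$-functions. They note that they do not know how to carry it out more generally.

Our first result is a general form of their theorem. Call a lattice $\Gamma$ \emph{integral} if $\im\ip{\mu}{\nu}\in\bZ$ for all $\mu,\nu\in\Gamma$, where $\ip zw=\sum z_j\bar w_j$. Theorem~\ref{fail} says the following.

\begin{quote}
\emph{If $\Lambda\subseteq\cd$ has density $<1$ and contains an integral sublattice of index $r$, then $\sqrt{r/(r+1)}\,\Lambda$ is not sampling.}
\end{quote}

The contracted lattice can have density as large as $(1+1/r)^{d-1}$. The lattices \eqref{eq:GL} are obtained for $d=2$ and $r=|q|^2-1$.

Our second result is that this failure is the rule among complex lattices (Theorem~\ref{generic}).

\begin{quote}
\emph{For every $d\geq2$, the complex lattices with $D^*(\Lambda)>1$ form an open and dense subset of the space of complex lattices. For $d=2$ they have full measure.}
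\end{quote}

A real version of this statement shows that, for an open and dense set of lattices $L\subseteq\bR^d$ of covolume one, the Gaussian Gabor family over $L\times L$ is not even complete.

Our third result is a converse (Theorems~\ref{exact} and~\ref{exact2}). Under a rank condition, the construction accounts for \emph{all} nonsampling lattices in an explicit open set of complex-linear deformations. In particular, the factor $\sqrt{r/(r+1)}$ is optimal for all $d$ and $r$.

The idea is already visible for $r=1$. Let $\Gamma$ be an integral lattice of covolume at least $2$. Then $\Gamma$ has two linearly independent theta functions $\theta_1,\theta_2$. Set
\begin{equation}\label{eq:model}
F(z)=\det\begin{pmatrix}
\theta_1(a+z/\sqrt2)&\theta_2(a+z/\sqrt2)\\
\theta_1(a-z/\sqrt2)&\theta_2(a-z/\sqrt2)
\end{pmatrix}.
\end{equation}
The two rows are proportional when $\sqrt2z\in\Gamma$. The parallelogram law gives $|F(z)|\leq Ce^{\pi|z|^2/2}$, and $F\not\equiv0$ for a suitable $a$. Hence $\Gamma/\sqrt2$ is not sampling, and its density is $2^d/\vol(\Gamma)$. The complexified hexagonal lattice of \cite{GL} arises for $d=2$ and $\vol(\Gamma)=3$.

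Several ingredients have precedents. The functions \eqref{eq:model} are classical odd theta functions of second order. Our main tool, Proposition~\ref{relation}, is an analytic version, with matrix-valued growth, of a relation due to Jiang and Pareschi \cite[Prop.~8.1]{JP} between the ideal of a point on an abelian variety and the kernel of an evaluation map. For $d=2$ our construction leads to a Pell equation, which occurs in the computations of Rojas \cite{Ro} for abelian surfaces of Picard number one; see also Ito \cite{It}.

There is also a topological obstruction, which excludes Gabor frames with any Schwartz window on certain rational lattices \cite{DLT,CKP}. For $d=2$ it applies to our lattices of density $1+1/r$, and we claim no novelty for the failure of these particular lattices. For $d\geq3$ our lattices of density $(1+1/r)^{d-1}$ satisfy the existence criterion for Schwartz frames in \cite{ETV}, so their failure is not topological.

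\medskip

Section~2 contains the required facts about sampling and theta functions. In Section~3 we translate the existence of functions vanishing on a lattice into the existence of linear relations between theta functions. Section~4 contains the results on the failure of sampling, and Section~5 the converse.

\section{Sampling, Theta Functions, and Integral Lattices}

\subsection{Sampling and sigma-type functions}
Let $H$ be a Hermitian $d\times d$ matrix. An entire function $F$, scalar or vector-valued, has \emph{growth $H$} if
$$
|F(z)|\leq Ce^{\pi\ip{Hz}{z}/2},\qquad z\in\cd .
$$
If $\ip{Hv}{v}<0$ for some $v$, then $F$ tends to zero along every line $z+\bC v$. By Liouville's theorem,
\begin{equation}\label{eq:liou}
F\not\equiv0\text{ has growth }H\quad\Longrightarrow\quad H\geq0 .
\end{equation}
As in \cite{GL}, a \emph{sigma-type function} for $\Lambda$ is a nonzero entire function that vanishes on $\Lambda$. The Weierstrass function $\sigma$ of $\Zi$ is an example in one variable, with growth $1$.

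We use two results of Gr\"ochenig. The first follows from \cite{G07} by the Bargmann transform, and the second is from \cite{G11}. See also \cite[Section~2]{GL}.

\begin{prop}\label{known}
(i) A lattice in $\cd$ fails to be sampling if and only if it has a sigma-type function of growth $I$.

(ii) Let $a_1,\dots,a_d$ be a basis of a complex lattice $\Lambda$ over $\Zi$. If every $a_j$ has distance $<1$ from the complex span of $a_1,\dots,a_{j-1}$, then $\Lambda$ is sampling.
\end{prop}

A change of variables in (i) shows that, for $T\in\mathrm{GL}(d,\bC)$,
\begin{equation}\label{eq:T}
\begin{gathered}
T\Lambda\text{ is not sampling}\\
\Longleftrightarrow\quad\Lambda\text{ has a sigma-type function of growth }T^*T .
\end{gathered}
\end{equation}
For $G>0$ we write $\Lambda_G=G^{1/2}\Zi^d$. Up to a unitary map this is the general complex lattice, and $\vol(\Lambda_G)=\det G$. By \eqref{eq:T}, if $\Lambda_G$ is not sampling and $G'\geq G$, then $\Lambda_{G'}$ is not sampling.

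\begin{lemma}\label{unit}
Let the complex lattice $\Lambda$ have a basis of unit vectors that cannot be split into two nonempty, mutually orthogonal sets. If $T$ is invertible, $T^*T\leq I$, and $T^*T\neq I$, then $T\Lambda$ is sampling.
\end{lemma}

\begin{proof}
Some basis vector, say $a_1$, satisfies $|Ta_1|<1$. Order the others so that each $a_j$ is not orthogonal to the span of its predecessors. For $j\geq2$ the distance of $a_j$ from this span is then $<1$. Since $T$ does not increase distances, Proposition~\ref{known}(ii) applies to $Ta_1,\dots,Ta_d$.
\end{proof}

\subsection{Theta functions}
The Fock shifts
$$
\beta_\zeta F(z)=e^{\pi\ip z\zeta-\pi|\zeta|^2/2}F(z-\zeta),\qquad\zeta\in\cd,
$$
satisfy
\begin{align}
|\beta_\zeta F(z)|e^{-\pi|z|^2/2}&=|F(z-\zeta)|e^{-\pi|z-\zeta|^2/2},\label{eq:shift}\\
\beta_\mu\beta_\zeta=e^{-\pi i\im\ip\mu\zeta}\beta_{\mu+\zeta}&=e^{-2\pi i\im\ip\mu\zeta}\beta_\zeta\beta_\mu .\label{eq:comm}
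\end{align}

Let $\Gamma$ be an integral lattice. It has a basis $\mu_1,\dots,\mu_d,\nu_1,\dots,\nu_d$ such that $\im\ip{\mu_j}{\nu_j}=\delta_j$ is a positive integer and $\im\ip{\cdot}{\cdot}$ vanishes on all other pairs of basis vectors. Then $\vol(\Gamma)=\delta_1\cdots\delta_d$. For $\mu=\sum(k_j\mu_j+l_j\nu_j)$ set
$$
U_\mu=(-1)^{\sum\delta_jk_jl_j}\beta_\mu .
$$
By \eqref{eq:comm} this is a representation of $\Gamma$. A \emph{theta function} for $\Gamma$ is an entire function $\theta$ with $U_\mu\theta=\theta$ for all $\mu\in\Gamma$. By \eqref{eq:shift} it has growth $I$.

We need two classical theorems \cite[Chs.~2 and~3]{BL}.

\begin{enumerate}
\item[(T1)] The theta functions for $\Gamma$ form a space of dimension $\vol(\Gamma)$.
\item[(T2)] Every effective $\Gamma$-periodic divisor in $\cd$ is the divisor of an entire function $h$ such that $|h(z)|e^{-\pi\ip{Pz}{z}/2}$ is $\Gamma$-periodic for some matrix $P\geq0$.
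\end{enumerate}

Replacing each $\mu_j$ by $k_j\mu_j$ gives the following observation.

\begin{lemma}\label{sub}
Let $m,k_1,\dots,k_d$ be positive integers with $m\mid k_j\delta_j$ for all $j$. Then $m^{-1/2}\Gamma$ contains an integral sublattice of index $k_1\cdots k_d$.
\end{lemma}

\section{Sigma-Type Functions via Relations between Theta Functions}

Let $\Lambda$ be a lattice with an integral sublattice $\Gamma$. We fix the notation
$$
r=[\Lambda:\Gamma],\qquad n=\vol(\Gamma),\qquad\text{so that}\quad D(\Lambda)=r/n .
$$
Choose representatives $\lambda_1,\dots,\lambda_r$ of $\Lambda/\Gamma$ and a basis $\theta_1,\dots,\theta_n$ of the theta functions for $\Gamma$. Consider the $r\times n$ matrix
$$
E(x)=\big(\beta_{-\lambda_j}\theta_k(x)\big)_{j,k},\qquad x\in\cd .
$$
Its entries are entire and have growth $I$. For $c\in\bC^n$,
\begin{equation}\label{eq:kernel}
E(x)c=0\quad\Longleftrightarrow\quad\sum_kc_k\theta_k\text{ vanishes on }x+\Lambda .
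\end{equation}
If $x$ is replaced by $x+\mu$ with $\mu\in\Gamma$, then, by \eqref{eq:comm}, each row of $E$ is multiplied by a scalar of modulus $e^{\pi(|x+\mu|^2-|x|^2)/2}$. In particular, $\ker E(x)$ is $\Gamma$-periodic.

A \emph{relation} is a nonzero entire map $\psi:\cd\to\bC^n$ such that $E(x)\psi(x)=0$ for all $x$.

\begin{prop}\label{relation}
Let $0\leq H<I$ and $Q=H(I-H)^{-1}$. Then $\Lambda$ has a sigma-type function of growth $H$ if and only if there is a relation of growth $Q$.
\end{prop}

Since $I+Q=(I-H)^{-1}$, the map $H\mapsto Q$ is an order isomorphism from $\{0\leq H<I\}$ onto $\{Q\geq0\}$.

\begin{proof}
From $(I-H)Q=H$ and $H+HQ=Q$ we obtain
\begin{equation}\label{eq:square}
|z|^2+\ip{Qx}{x}=\ip{Hw}{w}+\ip{(I-H)u}{u},
\end{equation}
where $w=z-x$ and $u=z+Qx$. The linear map $(z,x)\mapsto(w,u)$ is invertible.

Let $\psi$ be a relation of growth $Q$, and set $\Phi(z,x)=\sum_k\psi_k(x)\theta_k(z)$. This function is not identically zero, because the $\theta_k$ are linearly independent. By \eqref{eq:kernel} it vanishes whenever $w\in\Lambda$. Moreover,
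\begin{equation}\label{eq:Phi}
|\Phi(z,x)|\leq Ce^{\pi(|z|^2+\ip{Qx}{x})/2}.
\end{equation}
Fix $u$ so that $\Phi$ is a nonzero function of $w$. By \eqref{eq:square} this is a sigma-type function of growth $H$.

Conversely, let $F$ be a sigma-type function of growth $H$. Since $H<I$, the function $|F(z)|e^{-\pi|z|^2/2}$ has Gaussian decay. By \eqref{eq:comm},
$$
\sum_{\mu\in\Gamma}U_\mu\beta_\zeta F=\beta_\zeta\sum_{\mu\in\Gamma}e^{-2\pi i\im\ip\mu\zeta}U_\mu F .
$$
At each point of $\cd$ the last sum is an absolutely convergent Fourier series in $\zeta$, and its constant term is $F$. We can therefore fix $\zeta$ so that the left-hand side is not identically zero. Define
$$
f_x(z)=F(z-x)\,e^{\pi\ip{z+Qx}{\zeta}},\qquad\Phi(z,x)=\sum_{\mu\in\Gamma}U_\mu f_x(z).
$$
By \eqref{eq:square} there is $\kappa>0$ such that
$$
|f_x(z)|e^{-\pi|z|^2/2}\leq Ce^{\pi\ip{Qx}{x}/2}e^{-\kappa|z+Qx|^2}.
$$
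Together with \eqref{eq:shift}, this shows that the series converges locally uniformly in $(z,x)$ and that $\Phi$ satisfies \eqref{eq:Phi}. Also $\Phi\not\equiv0$, because $f_\zeta$ is a nonzero multiple of $\beta_\zeta F$.

Every term $U_\mu f_x$ vanishes on $x+\Lambda$. Thus $\Phi(\cdot,x)$ is a theta function that vanishes on $x+\Lambda$, and we can write $\Phi(z,x)=\sum_k\psi_k(x)\theta_k(z)$ with $E\psi=0$. The coefficients $\psi_k(x)$ are fixed linear combinations of finitely many values $\Phi(z_l,x)$. Hence they are entire and have growth $Q$.
\end{proof}

\section{Lattices That Are Not Sampling}

\subsection{The general construction}
Cramer's rule supplies a relation as soon as $E$ has more columns than rows.

\begin{tm}\label{fail}
Let $\Lambda\subseteq\cd$ be a lattice with $D(\Lambda)<1$ that contains an integral sublattice of index $r$. Then $\sqrt{r/(r+1)}\,\Lambda$ is not sampling. Its density is $(1+1/r)^dD(\Lambda)$.
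\end{tm}

\begin{proof}
We have $n>r$. Let $k$ be the maximal rank of $E(x)$, so that $1\leq k\leq r$. Choose a $k\times(k+1)$ submatrix that has rank $k$ at some point. Let $\psi$ consist of its signed $k\times k$ minors in the $k+1$ chosen positions and of zeros elsewhere.

Then $\psi\not\equiv0$. Each component of $E\psi$ is, up to sign, either a determinant with two equal rows or a minor of $E$ of order $k+1$. Hence $\psi$ is a relation, and it has growth $kI$. Proposition~\ref{relation} gives a sigma-type function of growth $\frac k{k+1}I\leq\frac r{r+1}I$. Now apply \eqref{eq:T}.
\end{proof}

The gain in density is largest for $n=r+1$, where the new density is $(1+1/r)^{d-1}$. We record the resulting condition in two variables.

\begin{cor}\label{pell}
Let $M>0$ be a Hermitian $2\times2$ matrix over $\Zi$ with $\det M=r(r+1)$ for an integer $r\geq1$. Then $\Lambda_{M/(r+1)}$ is not sampling.
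\end{cor}

\begin{proof}
The lattice $\Lambda_M$ is integral, with $\delta_1\delta_2=r(r+1)$. Since $r$ and $r+1$ are coprime, $\gcd(r,\delta_1)\gcd(r,\delta_2)=r$. Lemma~\ref{sub} with $k_j=r/\gcd(r,\delta_j)$ shows that $\Lambda_{M/r}$ has an integral sublattice of index $r$. Its density is $r/(r+1)$, so Theorem~\ref{fail} applies.
\end{proof}

\subsection{Generic complex lattices}
Let $\cP_d$ be the manifold of positive definite Hermitian $d\times d$ matrices of determinant one. The critical density of $A\Zi^d$ depends only on $A^*A/\det(A^*A)^{1/d}\in\cP_d$.

\begin{tm}\label{generic}
Let $d\geq2$.

(i) Let $G\in\cP_d$. For every sufficiently small $\eps>0$ there is $G'>0$ with $\|G'-G\|\leq\eps$ such that $D(\Lambda_{G'})\geq1+\eps^{2d}$ and $\Lambda_{G'}$ is not sampling.

(ii) The set $\{G\in\cP_d:D^*(\Lambda_G)>1\}$ is open and dense in $\cP_d$.

(iii) For $d=2$ its complement has measure zero.

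All three statements remain true within the class of real symmetric matrices.
\end{tm}

For (i) we must solve the equation $n=r+1$ near an arbitrary lattice. This requires a simple sieve.

\begin{lemma}\label{sieve}
Let $\Delta$ be an integer, and let $\Delta'$ be a positive integer with $\omega$ distinct prime factors. Among more than $(d+1)^{2\omega}$ consecutive integers there is an $m$ with $\gcd(m^d-\Delta,\Delta')=1$.
\end{lemma}

\begin{proof}
For a prime $p\mid\Delta'$ let $\nu_p$ be the number of roots of $x^d\equiv\Delta$ modulo $p$. Since $0$ and $1$ are not both roots, $\nu_p\leq\min(d,p-1)$. Hence $1-\nu_p/p\geq1/(d+1)$. By inclusion-exclusion, the number of admissible $m$ among $\ell$ consecutive integers is at least
$$
\ell\prod_{p\mid\Delta'}\Big(1-\frac{\nu_p}p\Big)-\prod_{p\mid\Delta'}(1+\nu_p)\geq\ell(d+1)^{-\omega}-(d+1)^\omega .
$$
This is positive for $\ell>(d+1)^{2\omega}$.
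\end{proof}

\begin{proof}[Proof of Theorem~\ref{generic}]
(i) Let $N$ be a large integer and $\eta=1/(4d)$. The implied constants below depend only on $G$.

\textbf{Step 1.} Choose a Hermitian matrix $M$ over $\Zi$ with $M=NG+O(1)$, and choose it real if $G$ is real. Let $\Delta=\det M$, and let $\Delta'$ be the leading principal minor of $M$ of order $d-1$. These are positive integers with
$$
\Delta=N^d+O(N^{d-1}),\qquad\Delta'\asymp N^{d-1}.
$$
The number $\omega$ of prime factors of $\Delta'$ satisfies $\omega!\leq\Delta'$, so $(d+1)^{2\omega}=N^{o(1)}$. Lemma~\ref{sieve} gives an integer $m$ with $N\leq m\leq N+N^\eta$ and $\gcd(m^d-\Delta,\Delta')=1$. Hence there are integers $a,b$ with
\begin{equation}\label{eq:bezout}
a\Delta'-b(m^d-\Delta)=1,\qquad1\leq b\leq\Delta' .
\end{equation}

\textbf{Step 2.} Set $K=M+\diag(0,\dots,0,a/b)$. By \eqref{eq:bezout},
$$
\det K=\Delta+\frac ab\Delta'=m^d+\frac1b,\qquad\frac ab=\frac{m^d-\Delta+1/b}{\Delta'}=O(N^\eta).
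$$
Therefore $K/m=G+O(N^{\eta-1})$, and in particular $K>0$.

The points $K^{1/2}k$ with $k\in\Zi^d$ and $\im k_d\in b\bZ$ form an integral sublattice of $\Lambda_K$ of index $b$. By Lemma~\ref{sub}, the lattice $\Lambda_{K/m}$ has an integral sublattice of index $r=bm^d$. Moreover,
$$
\vol(\Lambda_{K/m})=m^{-d}\det K=1+1/r .
$$

\textbf{Step 3.} Let $G'=\frac r{r+1}K/m$. By Theorem~\ref{fail}, $\Lambda_{G'}$ is not sampling, and its density is $(1+1/r)^{d-1}$. Since $N^d\leq r=O(N^{2d-1})$, there are constants $C,c>0$ such that
$$
\|G'-G\|\leq CN^{\eta-1},\qquad D(\Lambda_{G'})\geq1+cN^{1-2d}.
$$
Statement (i) follows with $N=\lceil\eps^{-s}\rceil$ for any fixed $s$ with $\frac{4d}{4d-1}<s<\frac{2d}{2d-1}$.

\smallskip
(ii) Density follows from (i) after normalizing the determinant of $G'$. For openness, suppose that $\Lambda_{tG}$ is not sampling for some $t<1$. Every $G_1$ near $G$ satisfies $\sqrt t\,G_1\geq tG$, so $\Lambda_{\sqrt t\,G_1}$ is not sampling.

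\smallskip
(iii) On pairs $(X,y)$ of a Hermitian $2\times2$ matrix and a real number consider the quadratic form $\det X-y^2$, of signature $(1,4)$. Denote its bilinear form by $B$. The sheet
$$
\mathbb H=\{(X,y):\ \det X-y^2=1,\ X>0\}
$$
is hyperbolic $4$-space. Let $\mathcal R$ be the set of vectors $(2M,2r+1)$, where $M$ is Hermitian over $\Zi$, $r\in\bZ$, and $\det M=r(r+1)$. These are exactly the integral vectors $\rho$ with $B(\rho,\rho)=-1$ and $\rho\equiv(0,1)$ modulo $2$. Each of them defines a hyperplane $\rho^\perp$ in $\mathbb H$.

Let $\Sigma$ be the group of integral isometries of $B$ that preserve $\mathbb H$ and are congruent to the identity modulo $2$. It preserves $\mathcal R$. The quotient $\Sigma\backslash\mathbb H$ has finite volume \cite{BHC}, so its geodesic flow is ergodic \cite{BM}. Thus almost every geodesic ray is dense in the unit tangent bundle of the quotient. This property depends only on the endpoint of the ray, because rays with a common endpoint are asymptotic.

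For $G\in\cP_2$ consider the ray $p(t)=(G\cosh t,\sinh t)$, $t>0$. Its endpoint is represented by $(G,1)$, and these endpoints parametrize an open hemisphere of $\partial\mathbb H$ diffeomorphically. Hence the ray is dense for almost every $G$. A dense ray crosses the hyperplanes $\rho^\perp$, $\rho\in\mathcal R$, transversally at arbitrarily large times. It therefore crosses infinitely many of them.

After replacing $\rho$ by $-\rho$ we may assume $r\geq0$. Since
$$
B(p(t),\rho)=\tr(G^{-1}M)\cosh t-(2r+1)\sinh t,
$$
a crossing implies $0<\tr(G^{-1}M)<2r+1$. As $\det M\geq0$, it follows that $M\geq0$. Only finitely many such $M$ belong to $r=0$, so there is a crossing with $r\geq1$. The eigenvalues $s_1,s_2>0$ of $G^{-1}M$ then satisfy $s_1s_2=r(r+1)$ and $s_1+s_2<2r+1$. Consequently
$$
(r+1-s_1)(r+1-s_2)=(r+1)(2r+1-s_1-s_2)>0 .
$$
The two factors on the left have a positive sum, so both are positive. This means that $M/(r+1)<G$. By Corollary~\ref{pell}, $\Lambda_{tG}$ is not sampling for some $t<1$.

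For real symmetric matrices the form has signature $(1,3)$, and the same argument applies in hyperbolic $3$-space.
\end{proof}

A function of growth $tI$ with $t<1$ belongs to $\cF^2_d$. Thus $\cG(\Lambda)$ is incomplete whenever $D(\Lambda)<D^*(\Lambda)$. The real case of Theorem~\ref{generic} now gives the following statement.

\begin{cor}
Let $d\geq2$. For an open and dense set of $A\in\mathrm{SL}(d,\bR)$ the family
$$
\{e^{2\pi i\eta\cdot x}e^{-\pi|x-\xi|^2}:\ \xi,\eta\in tA\bZ^d\}
$$
is incomplete in $L^2(\bR^d)$ for all $t$ in a neighborhood of $1$. For $d=2$ this holds for almost every $A$.
\end{cor}

Exceptional lattices do exist. If $A$ is upper triangular with ones on the diagonal, then $D^*(A\Zi^d)=1$ by Proposition~\ref{known}(ii).

\section{Exact Sampling Criteria}

We return to the notation of Section~3. If $n=r+1$ and $E$ has maximal rank somewhere, then all relations are multiples of a single one. This determines the sampling property of every strict contraction of $\Lambda$.

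\begin{tm}\label{exact}
Assume that $n=r+1$ and that $E(x)$ has rank $r$ for some $x$. Then there is a matrix $H_0$ with $0\leq H_0\leq\frac r{r+1}I$ such that, for all $T\in\mathrm{GL}(d,\bC)$ with $\|T\|<1$,
$$
T\Lambda\text{ is not sampling}\quad\Longleftrightarrow\quad T^*T\geq H_0 .
$$
If the set where $E$ has rank $<r$ contains no hypersurface, then $H_0=\frac r{r+1}I$.
\end{tm}

\begin{proof}
Let $c(x)\in\bC^{r+1}$ be the vector of signed maximal minors of $E(x)$. The function $|c(x)|e^{-\pi r|x|^2/2}$ is $\Gamma$-periodic, and so is the greatest common divisor of the divisors of the components of $c$. Let $h$ and $P$ be associated to this divisor by (T2). If the divisor is zero, take $h=1$ and $P=0$. Set
$$
\psi_0=c/h,\qquad Q_0=rI-P .
$$
Then $\psi_0$ is a relation whose zero set $Z$ has codimension at least $2$, and
$$
u(x)=|\psi_0(x)|e^{-\pi\ip{Q_0x}{x}/2}
$$
is continuous and periodic. By \eqref{eq:liou}, $0\leq Q_0\leq rI$. Put $H_0=Q_0(I+Q_0)^{-1}$. In view of Proposition~\ref{relation} and \eqref{eq:T}, it remains to show that a relation $\psi$ of growth $Q$ can exist only if $Q\geq Q_0$.

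On the dense set where $E$ has rank $r$, the vectors $\psi$ and $\psi_0$ are proportional. By continuity they are proportional everywhere. Hence $\psi=g\psi_0$ with a function $g$ holomorphic outside $Z$. Since $Z$ has codimension at least $2$, $g$ is entire. With $R=Q-Q_0$ we have
\begin{equation}\label{eq:g}
|g(x)|\,u(x)\leq Ce^{\pi\ip{Rx}{x}/2}.
\end{equation}

Every $x$ lies on a complex line that meets $Z$ in a discrete set. So $x$ is the center of a circle $\{x+e^{is}v:s\in\bR\}$ on which $u>0$. By continuity of $u$ and compactness of $\cd/\Gamma$, we can take $v$ from a fixed finite set and have $u\geq\delta$ on the circle, with $\delta>0$ independent of $x$. The mean of $\ip{Ry}{y}$ over the circle is $\ip{Rx}{x}+\ip{Rv}{v}$. Therefore \eqref{eq:g} and the sub-mean value inequality for $\log|g|$ show that $g$ has growth $R$. By \eqref{eq:liou}, $R\geq0$.
\end{proof}

We apply this to a $d$-dimensional version of the lattices \eqref{eq:GL}.

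\begin{cor}\label{star}
Let $d\geq2$, $q\in\Zi$, $|q|>1$, and $\gamma=(1-|q|^{-2})^{1/2}$. Let
$$
\Lambda_q=\begin{pmatrix}1&1/q&\cdots&1/q\\&\gamma&&\\&&\ddots&\\&&&\gamma\end{pmatrix}\Zi^d,
$$
a lattice of density $\gamma^{2-2d}$. For $T\in\mathrm{GL}(d,\bC)$ with $\|T\|<1/\gamma$, the lattice $T\Lambda_q$ is sampling if and only if $|Tz|<|z|$ for some $z\in\cd$.
\end{cor}

\begin{proof}
Let $r=|q|^2-1$, so that $\gamma^2=r/(r+1)$. The lattice $\Lambda=\gamma^{-1}\Lambda_q$ has covolume $(r+1)/r$. In the coordinates $k\in\Zi^d$ its squared length is
$$
\frac1r|\ell(k)|^2+|k_2|^2+\dots+|k_d|^2,\qquad\ell(k)=qk_1+k_2+\dots+k_d .
$$
The condition $\im\ell(k)\in r\bZ$ defines an integral sublattice of index $r$, and hence $n=r+1$.

Lemma~\ref{unit} applies to the given basis of $\Lambda_q$. Thus $\Lambda$ has no sigma-type function of growth $H$ with $0\leq H\leq\gamma^2I$ and $H\neq\gamma^2I$. (If $H$ is singular, replace it by its average with $\gamma^2I$.) By the proof of Theorem~\ref{fail}, the maximal rank of $E$ must therefore be $r$. So Theorem~\ref{exact} applies, and for the same reason $H_0=\gamma^2I$. It remains to write $T\Lambda_q=(\gamma T)\Lambda$.
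\end{proof}

The case $d=2$, $T=I$ contains Theorem~4.1 of \cite{GL}. The range of $\|T\|$ cannot be enlarged. Indeed, $T=\diag(1/2,1/\gamma,\dots,1/\gamma)$ shortens a vector, but $\sigma(z_d)$ vanishes on $T\Lambda_q$.

Theorem~\ref{fail} produces a density $>1$ whenever $d\geq2$ and $r<n\leq r+d$. In this whole range it has a converse, provided that $E$ degenerates only in the expected codimension.

\begin{tm}\label{exact2}
Let $\Lambda$ be a complex lattice with $r<n\leq r+d$. Assume that the set where $E$ has rank $<r$ is empty or has codimension $n-r+1$. Then, for all $T\in\mathrm{GL}(d,\bC)$ with $\|T\|^2<\frac{r+1}{r+2}$,
$$
T\Lambda\text{ is not sampling}\quad\Longleftrightarrow\quad T^*T\geq\frac r{r+1}I .
$$
\end{tm}

\begin{proof}
Theorem~\ref{fail} and \eqref{eq:T} give one implication. By Proposition~\ref{relation}, for the other we must exclude a relation $\psi$ of growth $Q$, where $0<Q<(r+1)I$ and $Q-rI$ has a negative eigenvalue.

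Since $\Lambda$ is complex, the Hermitian forms with values in $\bQ(i)$ on $\Lambda$ are dense. Choose such a form $Q'$ with $Q<Q'<(r+1)I$ for which $Q'-rI$ still has a negative eigenvalue. Choose a sublattice $\Gamma'\subseteq\Gamma$ of finite index on which $\im\ip{Q'\cdot}{\cdot}$ takes values in $2\bZ$.

The Fock shifts $\beta'_\mu$ for the inner product $\ip{Q'\cdot}{\cdot}$ form a representation of $\Gamma'$. They map relations to relations, because $\ker E(x)$ is periodic. Since $Q<Q'$, the series $\sum_{\mu\in\Gamma'}\chi(\mu)\beta'_\mu\psi$ converges for every unitary character $\chi$ of $\Gamma'$. Its mean over $\chi$ is $\psi$, so it is nonzero for some $\chi$.

On the torus $X=\cd/\Gamma'$, the rows of $E$ define a map $\mathcal O_X^n\to\cE$, where $\cE$ is a sum of $r$ line bundles with Hermitian form $I$. Let $\cK$ be its kernel. The series above is a nonzero section of $\cK\otimes\mathcal N$ for a line bundle $\mathcal N$ with Hermitian form $Q'$.

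By the hypothesis on the codimension, the Buchsbaum-Rim complex is exact \cite[Thm.~A2.10]{Ei}. It gives a resolution
$$
0\to\mathcal C_{n-r-1}\to\dots\to\mathcal C_0\to\cK\to0,
$$
where
$$
\mathcal C_j={\textstyle\bigwedge^{r+1+j}}\bC^n\otimes\mathrm{Sym}^j\cE^*\otimes\det\cE^* .
$$
The bundle $\mathcal C_j\otimes\mathcal N$ is a sum of line bundles with Hermitian form $Q'-(r+j)I$. For $j=0$ it has no nonzero sections, by \eqref{eq:liou}. For $1\leq j\leq n-r-1$ the form is negative definite and $j<d$, so $H^j(X,\mathcal C_j\otimes\mathcal N)=0$ by Kodaira's vanishing theorem. Splitting the resolution into short exact sequences, we obtain $H^0(X,\cK\otimes\mathcal N)=0$. This is a contradiction.
\end{proof}

These results do not characterize all sampling complex lattices. In particular, for $d\geq3$ we have not determined whether the closed, nowhere dense set of complex lattices with $D^*(\Lambda)=1$ has measure zero. The proof of Theorem~\ref{generic}(iii) uses that the determinant of a $2\times2$ matrix is a quadratic form, and it does not extend to higher dimensions.

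\end{document}
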